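# Metropolitan entanglement-based key distribution beyond the 20% error limit

Claude

*Autonomous unpublished manuscript*

Entanglement servers can supply a city with secret keys over free-space links, but accidental coincidences from daylight and multi-pair emission restrict their rates. Standard security proofs treat the resulting errors as eavesdropping, and it was recently proved that no classical post-processing then tolerates an error rate of 20%. Here, we show that users who have characterized the timing response of their detectors can certify how many coincidences are true pairs, without identifying them and without trusting the server or the background light. We prove composable security against general attacks for detectors without dead time. For ideal pairs in accidental noise, the tolerable error rate rises to 1/3, which is optimal when time tags are public. At every nonzero error rate below 1/3, the asymptotic key per coincidence exceeds an upper bound on all analyses that leave the timing response uncharacterized. For the parameters of a deployed 1.7-km system, we calculate twice the optimized standard rate at night and 4.5 times that rate for two sunlit links.

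## Introduction

Free-space links can bring quantum key distribution (QKD) to sites that fibre does not reach. Kržič *et al.* [1] ran the entanglement-based BBM92 protocol [2] over 1.7 km, obtaining up to 5.7 kbps at night and 2.5 kbps in direct sunlight. For a server between two such links, they estimated 1.1 kbps at night, and 200 bps in sunlight after a change of filters. Higher rates have since been reported with a trusted decoy-state transmitter [3], but such a system does not provide an untrusted central node.

The main obstacle for an entanglement server is the accidental coincidence, in which two unrelated photons fall into the same time window. Accidentals grow with daylight and with pump power, so a brighter source eventually gives less key. One line of research optimizes brightness, filters and windows against them [4,5]. Subtracting them, as is common in entanglement experiments, is considered unacceptable in QKD [6].

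A second line of research improves the post-processing. Two-way communication increases the key rate [7,8] and raises the tolerable quantum bit error rate (QBER) from 11% [9] to 20% [10,11]. In late 2026, three groups proved that 20% is the exact limit for classical processing of two-basis data [12–14]. Even quantum processing fails at 25% [14].

These limits concern users who know only the polarization statistics of their coincidences. The time tags hold more information. True pairs are simultaneous to within picoseconds, and their coincidence peak is hundreds of picoseconds wide only because of jitter inside the users' own detectors.

Here, we turn this observation into a security proof. We build on tagged signals [15], on the decoy-state idea of counting good events that cannot be identified [16], and on known two-way reconciliation protocols [7,8,17]. The closest earlier work is that of Boileau *et al.* [18], who raised error thresholds by trusting a detector's intrinsic dark counts. That argument excludes sunlight and multi-pair emission, which arrive through the channel. In our analysis, both remain under the control of the eavesdropper, Eve. The work is theoretical, and we report no measurements or simulations.

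## Certifying true coincidences

We describe an undisturbed link with the model of refs. [1,4]. A server generates pairs at rate $G$, and Alice and Bob detect them with efficiencies $\eta_a$ and $\eta_b$. True pairs are detected at rate $C=G\eta_a\eta_b$ and have error rate $e_0$ in both bases. The total count rates are $S_a$ and $S_b$. For a Gaussian peak of full width at half maximum $t_\Delta$, a window $\tau$ captures a fraction $\eta_{\rm coin}=\mathrm{erf}(\sqrt{\ln2}\,\tau/t_\Delta)$ of the true pairs. The ratio $x$ of accidental to true coincidences, the true fraction $V$, and the QBER $e$ are

$$x=\frac{S_aS_b\tau}{C\eta_{\rm coin}},\qquad V=\frac1{1+x},\qquad e=Ve_0+\frac{1-V}2. \tag{1}$$

The standard analysis yields $1-2h(e)$ bits per coincidence, where $h$ is the binary entropy. It must allow Eve to attack every pair weakly. Suppose, however, that the users could prove that a fraction $V$ of the pairs had error rate $e_0$. Privacy amplification would then need to remove little more than the remaining fraction $1-V$.

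We obtain this proof from the photons' arrival times before jitter. A suitably weighted sum over test coincidences counts the pairs that arrived almost simultaneously, and a second sum counts their errors. Both counts carry over to the raw key, because Eve cannot know which pairs will be tested.

## Receiver and protocol

Eve may send any state of light to both users. We make three assumptions about the receivers.

1. Each detected photon is routed independently to a key arm K or to a test arm Z or X, with probabilities $p_K,p_Z,p_X$. Arms K and Z measure horizontal-vertical polarization, and X measures diagonal-antidiagonal polarization. Losses do not depend on polarization, and dark counts are treated as unpolarized incident light.
2. Each time tag is the arrival time plus an independent random delay. The delay distribution does not depend on the outcome and is the same in arms Z and X.
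3. Every detected photon produces its own tag. As in the rate model of ref. [1], there is no dead time.

Arms K and Z can be one physical arm whose clicks are divided by a local coin, so the usual four-detector receiver qualifies. The classical channel is authenticated.

Time is divided into frames of length $T\ge\tau$. Alice and Bob publish all their tags and arms, and keep the frames with exactly one click on each side. The $n$ kept K–K frames whose tags satisfy $|t-t'|\le\tau/2$ form the raw key. Outcomes of kept Z–Z and X–X frames are published.

Consider two photons arriving at times $s,s'$, measured from the centre of a frame. Let $w(s,s')$ be the probability that, in arm K, their tags fall inside the frame and the window. For a bounded function $f(t,t')$ that vanishes outside the frame, let $\bar f(s,s')$ be its average over the test-arm jitter. We call $(f_-,m,f_+)$ a *certificate* if, for all $s,s'$,

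$$0\le m\le w,\qquad \bar f_-\le m\le \bar f_+ . \tag{2}$$

The weights $f_\pm$ may be negative. The function $m$ is needed only in the proof.

Let $Y_Z$ be the sum of $f_-(t,t')$ over agreeing Z–Z frames, and $Y_X$ the sum of $f_+(t,t')$ over disagreeing X–X frames. For preset integers $N\ge2k>0$, the users abort unless

$$\frac{p_K^2}{p_Z^2}Y_Z-\Delta\ge N,\qquad \frac{p_K^2}{p_X^2}Y_X+\Delta\le k. \tag{3}$$

Here $\Delta=\Gamma\sqrt{2Q\ln(1/\varepsilon_s)}$, $Q$ is the total number of clicks in the session, and $\Gamma=\max\{1,\ p_K^2\|f_-\|_\infty/p_Z^2,\ p_K^2\|f_+\|_\infty/p_X^2\}$.

They then reconcile the raw key in one of two ways.

- **Hashed parities** [8]. The bits are paired at random. Alice sends a linear hash of the pair parities, from which Bob finds and announces the pairs whose parities disagree. They retain every parity, together with the second bit of each agreeing pair. A further linear hash corrects these second bits.
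- **Advantage distillation** [17]. The bits are grouped at random into blocks of $L$. Alice discloses the $L-1$ sums of the first bit with each other bit. They retain the first bit of each block in which Bob's sums match, and correct these bits with a linear hash.

The hashes have a fixed total length $r$. Finally, the users compare a $\lambda$-bit random linear hash of the retained strings, abort on a mismatch, and apply two-universal hashing.

## Results

**Security.** For any certificate and any attack, the hashed-parity protocol with key length

$$\ell=\left\lfloor N\big(1-h(k/N)\big)-r-\lambda+2\log_2(2\varepsilon_{\rm pa})\right\rfloor \tag{4}$$

is $2^{-\lambda}$-correct and $\big(2\sqrt{2\varepsilon_s+2^{-\lambda}}+\varepsilon_{\rm pa}\big)$-secret (Methods). If the test (3) passes with $N\simeq\alpha n$ and $k\simeq\beta n$, the two protocols give the asymptotic secret fractions

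$$F_{\rm hash}=\alpha\big[1-h(\beta/\alpha)\big]-h(e)+e(1-e), \tag{5}$$

$$F_L=\frac1L\left\{\alpha^L\left[1-h\!\left(\frac{1-(1-2\beta/\alpha)^L}{2}\right)\right]-P_L\,h\!\left(\frac{e^L}{P_L}\right)\right\}, \tag{6}$$

where $P_L=e^L+(1-e)^L$. For $e<1/2$, some $F_L$ is positive whenever

$$(\alpha-2\beta)^2>\alpha e. \tag{7}$$

**Achievable rates.** For Gaussian jitter of known width and $e_0<1/3$, there are certificates that come arbitrarily close to

$$\alpha=V(1-e_0),\qquad \beta=Ve_0 \tag{8}$$

on the undisturbed link (Methods). This holds for every frame length and count rate, with $V$ the true fraction of the raw key. Accidentals therefore contribute nothing to the phase-error count.

For $e_0=0$, we obtain

$$F_{\rm hash}=1-e-e^2-h(e), \tag{9}$$

and condition (7) becomes $e<1/3$. The tolerable ratio of accidental to true coincidences thus triples, from $x=2/3$ at the 20% limit to $x=2$. For $e_0=1.3\%$, which corresponds to the poorer visibility measured in ref. [1], key is obtained up to $e=32.8\%$. Without accidentals ($V=1$), condition (7) reduces to Chau's $e<1/5$ [11].

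**Upper bounds.** The next two bounds treat coincidences as independent, as in equation (1). Call an analysis of the usual receiver *timing-blind* if it stays valid when the detectors have no jitter. This class includes every analysis based only on observed counts, delays and errors, with any post-processing. Its secret fraction is at most

$$F_{\rm blind}=1-h(2e)\quad(e\le1/4), \tag{10}$$

and is zero for larger $e$. We prove that, for $e_0=0$, the best of equations (5) and (6) strictly exceeds this ceiling at every $0<e<1/3$. Disjoint ranges of delay can be processed separately, so the comparison also holds delay by delay.

Even with characterized jitter, no protocol that publishes its tags and arms can exceed

$$F_{\max}=(1-e)\left[1-h\!\left(\frac e{1-e}\right)\right]\quad(e_0=0,\ e\le1/3), \tag{11}$$

and none gives key for $e\ge1/3$. The threshold 1/3 is therefore exact for such protocols. Equation (9) is also nearly optimal at low noise, since $F_{\max}-F_{\rm hash}=(1+1/\ln2)e^2+O(e^3)$. Table 1 compares these quantities.

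| QBER | $1-2h(e)$ | Ceiling $F_{\rm blind}$ | This work, $e_0=1.3\%$ | This work, $e_0=0$ | Bound $F_{\max}$ |
|---|---|---|---|---|---|
| 5% | 0.427 | 0.531 | **0.581** | **0.661** | 0.667 |
| 10% | 0.062 | 0.278 | **0.350** | **0.421** | 0.447 |
| 15% | 0 | 0.119 | **0.155** | **0.218** | 0.279 |
| 20% | 0 | 0.029 | **0.043** | **0.070** | 0.151 |
| 25% | 0 | 0 | **0.004** | **0.009** | 0.061 |

Table 1: Asymptotic secret bits per raw-key coincidence. The first three rows use hashed parities, the fourth uses $L=2$, and the last uses $L=4$ ($e_0=1.3\%$) or $L=3$ ($e_0=0$). For classical timing-blind processing, the true value at 20% is zero [12–14].

**Jitter of unknown shape.** Equation (8) relies on an exactly known response. Alternatively, the test arms can use faster detectors, whose efficiency may be arbitrarily low. One then needs only a bound on their timing error and a lower bound on $w$, and no weight is negative. With the key detectors of ref. [1] and test-arm errors within ±50 ps, ideal pairs still give key at a QBER of 25% (Methods).

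**Metropolitan links.** Table 2 applies equation (5) to the parameters of ref. [1]. Both rate columns assume strongly biased bases [19] and ideal error correction. These known measures and the brighter pump account for much of the increase over ref. [1]. Our contribution is the ratio between the two columns.

| Scenario | Pump | Standard BBM92 (kbps) | This work (kbps) |
|---|---|---|---|
| One 1.7-km link, night | adjustable | 50 | **97** |
| One 10-km link, night | adjustable | 31 | **60** |
| Two 1.7-km links, night | adjustable | 9.1 | **19** |
| Two 1.7-km links, direct sunlight | adjustable | 0.80 | **3.6** |
| Two 1.7-km links, direct sunlight | as in ref. [1] | 0.03 | **0.25** |

Table 2: Calculated asymptotic key rates with the original 3-nm filters. The standard column uses $1-2h(e)$, optimized over the window and, where adjustable, the pump. Only our column is charged for losses due to framing.

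## Discussion and conclusion

We showed that characterized timing lets the users of an untrusted server remove accidental coincidences from their phase-error estimate. For ideal pairs, this raises the error threshold from 1/5 to 1/3 and gives more key than any timing-blind analysis could. There is no conflict with refs. [12–14]. The attack used there spreads its errors over all pairs, which our test would detect.

The gain requires trust in the timing response, which Eve must be unable to alter. Delays that differ between detectors are a known side channel [20] and would have to be equalized.

Three further limitations remain. First, the comparisons are asymptotic. Deconvolution is ill-conditioned, so certificates close to equation (8) have large weights and need very long sessions and precise calibration. We claim no advantage for five-minute blocks, and we expect fast test arms to be the more practical option. Second, we treat true pairs as exactly simultaneous, although their picosecond correlation time leaves a small residue of accidentals. Third, dead time lies outside the proof. It would matter most in the single-link rows of Table 2, where Alice counts 22 million photons per second. Combining our certificates with methods for detector memory [21] is the natural next step.

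## METHODS

### Sampling with unresolved arrival times

The receivers' measurements are diagonal in photon number and arrival time. We may therefore measure these quantities first and give the results to Eve. Conditioned on them, the users hold $Q$ polarization qubits in an arbitrary joint state with Eve. Photons that share an arrival time are described by qubits in a symmetric state. All routes and delays are independent of this state and of one another.

For the analysis only, we *mark* a raw-key frame with probability $m(s,s')/w(s,s')$, using a random number attached to Alice's photon. Equation (2) makes this a valid probability.

Fix a set $\mathcal S$ of pairs $(i,j)$, each consisting of one photon of Alice and one of Bob. Let $M$ count the marked frames formed by pairs in $\mathcal S$. Let $Y$ be the sum of $f$ over the kept frames formed by pairs in $\mathcal S$ with both photons in test arm $a$. Let $\pi_{ij\nu}$ be the probability that no photon other than $i$ and $j$ is tagged in frame $\nu$. By independence,

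$$\mathbb E M=p_K^2\sum_\nu\sum_{(i,j)\in\mathcal S}\pi_{ij\nu}\,m(s_i,s'_j),\qquad \mathbb E Y=p_a^2\sum_\nu\sum_{(i,j)\in\mathcal S}\pi_{ij\nu}\,\bar f(s_i,s'_j), \tag{12}$$

where times are measured from the centre of frame $\nu$. Thus $D=M-(p_K/p_a)^2Y$ has a non-negative mean for $f=f_-$ and a non-positive mean for $f=f_+$.

Each frame contributes at most $\Gamma$ in modulus to $D$. Suppose we change the route, delay and random number of one photon. If it stays in its frame, $D$ changes by at most $2\Gamma$. If it moves, each of the two affected frames is kept in at most one of the two configurations, so the same bound holds. McDiarmid's inequality [22] then bounds the probability of a deviation $\Delta$ from the mean, in a given direction, by $\exp[-2\Delta^2/(4\Gamma^2Q)]=\varepsilon_s$.

We use this bound twice. First, imagine that all photons are measured in the horizontal-vertical basis before routing, and let $\mathcal S$ be the agreeing pairs. This reproduces the statistics of arms K and Z. Hence, with probability at most $\varepsilon_s$, the test passes although fewer than $N$ marked frames are free of bit errors.

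Second, imagine that all photons are measured in the diagonal basis, and let $\mathcal S$ be the disagreeing pairs. This reproduces the statistics of arm X jointly with the phase errors, which are the outcomes of $\sigma_x\otimes\sigma_x$ on the raw-key pairs. Hence, with probability at most $\varepsilon_s$, the test passes although more than $k$ marked frames have a phase error.

Since $\sigma_x\otimes\sigma_x$ commutes with $\sigma_z\otimes\sigma_z$, both bounds hold in one experiment that measures bit and phase errors together.

### Secure key length

Correctness follows from the final hash comparison. For secrecy, we first measure $\sigma_z\otimes\sigma_z$ on every raw-key pair, obtaining the bit-error pattern $b$. This commutes with the actual measurement. Because the hashes are linear, Bob's announcements and the abort decision depend only on $b$ and public data. If Bob announces the wrong set of disagreeing pairs, his parities differ from Alice's, and verification passes with probability at most $2^{-\lambda}$.

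Let $\mathcal P$ be the first $N$ marked positions without a bit error. We measure all photons outside $\mathcal P$ and give Eve the full record $\omega$. It contains those outcomes, $b$, the marks, all tags and the reconciliation seeds. Acceptance is a function of $\omega$.

Given $\omega$, and a correct announcement by Bob, Alice's retained string determines her bits on $\mathcal P$. An agreeing pair of bits is retained in full, as is any unpaired bit. A disagreeing pair contains exactly one error, so at most one of its members lies in $\mathcal P$. The other member is recorded in $\omega$, and the retained parity fixes the first.

Let $q_\omega$ be the conditional probability of more than $k$ phase errors on $\mathcal P$. Set $q_\omega=1$ if $\mathcal P$ does not exist or Bob's announcement is wrong. The preceding bounds give

$$\sum_{\omega\ \rm accepted}\Pr(\omega)\,q_\omega\le2\varepsilon_s+2^{-\lambda}. \tag{13}$$

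We now follow refs. [23,24]. For $q_\omega<1$, there are at most $2^{Nh(k/N)}$ patterns of weight at most $k$, so $H_{\max}^{\sqrt{q_\omega}}(X_A|X_B)\le Nh(k/N)$. The entropic uncertainty relation for $N$ qubits, $H^\epsilon_{\min}(Z_A|E)+H^\epsilon_{\max}(X_A|X_B)\ge N$, then gives

$$H_{\min}^{\sqrt{q_\omega}}(Z_A|E)\ge N\big(1-h(k/N)\big). \tag{14}$$

Alice's messages reduce this entropy by at most $r+\lambda$. By the leftover hash lemma, hashing a string of smooth min-entropy $H$ to $\ell$ bits leaves a distance of at most $2\epsilon+\frac12 2^{-(H-\ell)/2}$ from an ideal key. With equation (4), this is at most $2\sqrt{q_\omega}+\varepsilon_{\rm pa}$. Averaging with Jensen's inequality and equation (13) proves the stated secrecy. Eve was given every bit outside the window, so keys from disjoint windows can be concatenated.

### Asymptotic secret fractions

Random linear hashing corrects errors at the Shannon limit. For hashed parities, the chain rule gives

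$$\frac rn\to\frac12\left[h\big(2e(1-e)\big)+P_2\,h(e^2/P_2)\right]=h(e)-e(1-e).$$

Since $\Delta=O(\sqrt n)$, equation (5) follows.

For advantage distillation, the users also abort unless $n$ is within a small relative tolerance of its nominal value. We add the disclosed sums to $\omega$. A block contained in $\mathcal P$ is always accepted and leaves each user one logical qubit. Its key observable is the first $\sigma_z$, and its conjugate observable is $\sigma_x^{\otimes L}$, which commutes with the disclosed sums. Its phase error is therefore the parity of its $L$ phase errors.

The grouping is independent of the errors. A block thus lies in $\mathcal P$ with probability $(N/n)^L+O(1/n)$. If $\mathcal P$ has at most $k$ phase errors, such a block has odd parity with probability at most $[1-(1-2k/N)^L]/2+O(1/n)$.

Exchanging two positions changes each of these block counts by at most two. By the bounded-difference inequality for random permutations [22], both counts lie within $n^{2/3}$ of their means, except with probability $\exp[-\Omega(n^{1/3})]$. Applying equations (13) and (14) to the logical qubits gives the first term of equation (6). The second term is the cost of error correction.

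Because $1-h\big((1-y)/2\big)\ge y^2/(2\ln2)$, the first term inside the braces is at least $[(\alpha-2\beta)^2/\alpha]^L/(2\ln2)$. The second is $O(Le^L)$ for $e>0$. This proves condition (7).

### Existence of certificates

On the undisturbed link, simultaneous pairs and unpolarized single photons form independent Poisson processes. Let $P_0\ge\exp[-(S_a+S_b)T]$ be the probability of an empty frame. The arrival times that can produce a kept frame have intensity $P_0\mu$, where

$$\mu=\mu_t+\mu_{\rm acc},\qquad d\mu_t=C\,\delta(s-s')\,ds\,ds',\qquad d\mu_{\rm acc}=\rho_a(s)\rho_b(s')\,ds\,ds'.$$

Here $\rho_a\le S_a$ and $\rho_b\le S_b$ are the rates of photons with no partner tagged in the frame. The true fraction of the raw key is $V=\int w\,d\mu_t/\int w\,d\mu$. By ergodicity, the test sums converge to their means, so a certificate achieves

$$\alpha=\frac{\int\bar f_-\,[(1-e_0)\,d\mu_t+\frac12d\mu_{\rm acc}]}{\int w\,d\mu},\qquad \beta=\frac{\int\bar f_+\,[e_0\,d\mu_t+\frac12d\mu_{\rm acc}]}{\int w\,d\mu}. \tag{15}$$

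**Lemma.** Let the test-arm jitter be Gaussian with variance $v>0$. For every continuous, compactly supported $m$ and every $\epsilon>0$, there are bounded $f_\pm$ on the frame with $\bar f_-\le m\le\bar f_+$ and $\int(\bar f_+-\bar f_-)\,d\mu<\epsilon$.

*Proof.* We adapt M. Riesz's extension argument from the moment problem [25]. Let $\mathcal V$ be spanned by the functions $\bar f$ and the continuous, compactly supported functions on $\mathbb R^2$. Let $\bar1$ be the jitter average of the frame's indicator. It is positive and $\mu$-integrable, and each element of $\mathcal V$ is bounded by a multiple of it. Hence

$$U(\varphi)=\inf\Big\{\int\bar f\,d\mu:\ \bar f\ge\varphi\Big\}$$

is finite and sublinear on $\mathcal V$.

By the Hahn–Banach theorem, there is a linear functional $\Lambda\le U$ with $\Lambda(m)=U(m)$. It is positive, because $\varphi\le0$ implies $U(\varphi)\le0$. Applying $\Lambda\le U$ to $\pm\bar f$ gives $\Lambda(\bar f)=\int\bar f\,d\mu$. On compactly supported functions, $\Lambda$ is integration against a positive Radon measure $\mu'$.

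Now take $f\ge0$ supported in the square $|t|,|t'|\le T/4$. Gaussian tails imply $\bar f/\bar1\to0$ at infinity. For any $\delta>0$, a large enough compactly supported cutoff $\chi$ therefore satisfies $0\le(1-\chi)\bar f\le\delta\,\bar1$. Positivity and monotone convergence give $\Lambda(\bar f)=\int\bar f\,d\mu'$.

Thus $\mu$ and $\mu'$ have the same Gaussian convolution almost everywhere on the square. Equivalently, the measures $\exp[-(s^2+s'^2)/2v]\,\mu$ and $\exp[-(s^2+s'^2)/2v]\,\mu'$ have equal, finite Laplace transforms near the origin. They therefore coincide, and $U(m)=\int m\,d\mu$. This provides $f_+$, and the same argument for $-m$ provides $f_-$. ∎

To apply the lemma, choose $m=w\chi$. Here $0\le\chi\le1$ is continuous, equals one on a long segment of the diagonal $s=s'$, and vanishes outside a thin neighbourhood of that segment. Lengthening the segment gives $\int m\,d\mu_t\to\int w\,d\mu_t$. Thinning the neighbourhood gives $\int m\,d\mu_{\rm acc}\to0$. Equation (15) then approaches equation (8).

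### Fast test arms

Let the test-arm timing error be at most $J$. Set $f_-=f_+=\kappa$ when $|t-t'|\le2J$ and both tags are at least $d$ from the frame edges, and zero otherwise. Let $\kappa$ be the minimum of $w$ over $|s-s'|\le4J$, with both times at least $d-J$ from the edges. Then $m=\bar f_\pm$ satisfies equation (2), whatever the shape of the jitter.

Let $\sigma$ be the standard deviation of the key-arm coincidence peak, and take $T\gg d\gg\sigma\gg\tau$. Then $\kappa/\eta_{\rm coin}\to\gamma=\exp(-8J^2/\sigma^2)$. The test window contains $y=4Jx/(\sqrt{2\pi}\sigma)$ accidentals per true pair. For $e_0=0$, equation (15) gives $\alpha=V\gamma(1+y/2)$ and $\beta=V\gamma y/2$, so condition (7) reads

$$\gamma\,\frac{(1-y/2)^2}{1+y/2}>\frac x2.$$

For $\sigma=302$ ps, $J=50$ ps and $x=1$ (a QBER of 25%), we have $\gamma=0.80$ and $y=0.26$. The left side is 0.53, so the condition holds.

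### Upper bounds and comparison

If the detectors have no jitter, Eve can generate the observed tags herself. For a coincidence whose delay corresponds to error rate $e$, she sends the Bell mixture $(1-2e)\Phi^++e\Phi^-+e\Psi^+$ and keeps its purification. This reproduces all polarization statistics.

The distillable key is at most the relative entropy to any separable state [26]. For $e\le1/4$, the separable state $\frac12\Phi^++\frac14\Phi^-+\frac14\Psi^+$ gives equation (10). For $1/4\le e\le1/2$, Eve's state is itself separable.

For equation (11), Eve operates the undisturbed link and holds the purification of every unpaired photon. Once tags and arms are published, she knows which coincidences are true and learns both bits of every accidental. The key is at most the mutual information between the users' bits, conditioned on any degraded version of her data [27].

Let her merge the true pairs, of weight $1-2e$, with the erroneous accidentals, of weight $e$. The merged class has weight $1-e$ and error rate $e/(1-e)$, and she knows all other bits. This gives equation (11). For $e\ge1/3$, she merges only a weight $1-2e$ of the errors, which makes the bits independent.

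It remains to compare our fractions with equation (10) for $e_0=0$.

- For $0<e\le0.2$, the difference $F_{\rm hash}-F_{\rm blind}=h(2e)-h(e)-e-e^2$ is concave. It vanishes at 0 and equals 0.009 at 0.2, so it is positive.
- For $0.2\le e\le0.25$, both $F_{\rm blind}$ and $F_3=\frac13[(1-2e)^3-P_3h(e^3/P_3)]$ decrease. For $F_3$, note that $P_3h(e^3/P_3)$ has derivative at least $3e^2[1-e/((1-e)\ln2)]>0$. It therefore suffices that $F_3(0.224)>0.030>F_{\rm blind}(0.2)$ and $F_3(0.25)>0.009>F_{\rm blind}(0.224)$.
- For $0.25\le e<1/3$, the ceiling is zero and condition (7) holds.

### Key rate calculation

Let $g$ be the density of the Gaussian coincidence peak. Since $g(u)$ decreases with $|u|$,

$$\int w\,d\mu_t=C\int_{-\tau/2}^{\tau/2}(T-|u|)\,g(u)\,du\ge C\eta_{\rm coin}\Big(T-\frac\tau4\Big),\qquad \int w\,d\mu_{\rm acc}\le S_aS_b\tau\Big(T-\frac\tau4\Big).$$

The accidental ratio of the raw key is thus at most the $x$ of equation (1). The function $h(e)-e(1-e)$ increases on $[0,1/2]$. As $p_K\to1$, equations (5) and (8) therefore give a key rate of at least

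$$\Big(1-\frac\tau{4T}\Big)\exp[-(S_a+S_b)T]\;C\eta_{\rm coin}\Big\{(1-e_0)\Big[1-h\Big(\frac{e_0}{1-e_0}\Big)\Big]-(1+x)\big[h(e)-e(1-e)\big]\Big\}. \tag{16}$$

We use $e_0=1.3\%$, $t_\Delta=710$ ps and $\tau=1$ ns, for which $\eta_{\rm coin}=0.903$. Ref. [1] quotes 0.838 for these inputs, but we use the formula in both columns of Table 2.

At night, the efficiencies are 8.9% for the fibre arm and 1.63% for a 1.7-km link, with a further factor of 0.62 at 10 km [1]. Dark counts are neglected. In sunlight, ref. [1] reports a background of about 400 kcps, up to 3.8 times the signal, at $G=1.2\times10^7\,{\rm s^{-1}}$. We accordingly assign each link this background and an efficiency of 0.875%.

The rows of Table 2 use the following settings.

| Row | $G$ (s⁻¹) | $T$ (ns) | $x$ | $e$ | Braces in equation (16) |
|---|---|---|---|---|---|
| 1, 2 | $2.5\times10^8$ | 3 | 0.277 | 11.9% | 0.350 |
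| 3 | $2.5\times10^8$ | 6 | 0.277 | 11.9% | 0.350 |
| 4 | $2\times10^8$ | 8 | 0.334 | 13.5% | 0.281 |
| 5 | $1.2\times10^7$ | 15 | 0.307 | 12.8% | 0.313 |

The standard rate is $C\eta_{\rm coin}(1+x)[1-2h(e)]$. At night, it factorizes as $\eta_a\eta_b\,(\eta_{\rm coin}^2/\tau)\cdot x(1+x)[1-2h(e)]$. The two adjustable factors peak at 0.833 ns⁻¹ and 0.041. In sunlight, we located the maxima approximately by evaluating the formula at trial values. They lie near $G=9.5\times10^7\,{\rm s^{-1}}$ and $\tau=0.55$ ns for row 4, and near $\tau=0.35$ ns for row 5.
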